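\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{High-temperature Casimir effect for graphene\\ at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Casimir free energy of a neutral graphene layer facing an ideal metal is studied without the one-loop approximation. Electrons on a honeycomb lattice are coupled to the quantized electromagnetic field, with retardation. For any nonzero charge, any mass gap and any temperature $T>0$, the free energy at separation $a$ is proved to equal the Drude value $-T\zeta(3)/(16\pi a^2)$ up to an error $O(a^{-3+\varepsilon})$, for every $\varepsilon>0$.
\end{abstract}

\section{Introduction}

Electrons in graphene behave at low energies as Dirac fermions with velocity $v_F\approx1/300$. Marachevsky \cite{Mar}, using the formalism of Ref.~\cite{FMV}, found that a neutral gapless layer at a large distance $a$ from an ideal metal has the free energy per unit area
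\begin{equation}
\mathcal F(a)=-\frac{T\zeta(3)}{16\pi a^2}+O(a^{-3}). \label{oneloop}
\end{equation}
The leading term is that of two Drude metals and is half that of two ideal metals. Thermal effects in graphene were also studied in Ref.~\cite{Gomez}, and the theory was later extended to gapped and doped layers and to real metals \cite{BKM,KM,BiKM}.

These calculations insert the one-loop polarization operator into the Lifshitz formula. The effective coupling of graphene is $\alpha/v_F\approx2.2$, so this approximation is not controlled. Many-body effects do change the interaction of graphene layers at $T=0$ \cite{DGV}. At $T>0$ the closest result beyond one loop is due to Buenzli and Martin \cite{BM}. They derived the Drude asymptotics for slabs of quantum charges coupled to photons by resumming Mayer graphs, assuming that the slabs are conductors with perfect screening.

Here no expansion in the coupling and no assumption about the phase of the layer is used. For the lattice gauge model of Section~\ref{s:model} we prove the following.

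\medskip\noindent\textbf{Theorem.} \emph{Let the chemical potential be zero. Fix any charge $e\ne0$, hopping amplitude $\gamma>0$, mass $m$ and temperature $T>0$. For every $\varepsilon>0$ and all sufficiently large $a$,}
\begin{equation}
-\frac{C}{a^{3}}\;\le\;\mathcal F(a)+\frac{T\zeta(3)}{16\pi a^2}\;\le\;\frac{C_\varepsilon}{a^{3-\varepsilon}}. \label{main}
\end{equation}

Thus the amplitude in (\ref{oneloop}) is exact, and the order of the remainder survives up to a factor $a^\varepsilon$. We first express the force through exact reflection coefficients and show that they lie between $0$ and $1$. This disposes of the nonzero Matsubara terms. We then prove that the static transverse electric (TE) coefficient vanishes at long wavelengths and that the static transverse magnetic (TM) coefficient tends to one.

We set $\hbar=c=k_B=1$, $\beta=1/T$, $e^2=4\pi\alpha$, and take the bond length as the unit of length. The letter $C$ denotes positive constants that may depend on the parameters of the model and on $T$, but not on $a$, the volume, momenta or lattice sites. The separation $a$ is large, and the size $L$ of the layer is large enough depending on $a$.

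\section{Hamiltonian and functional integral}\label{s:model}

We use the honeycomb lattice gauge model of Ref.~\cite{GMP}, with a mirror added and with the ultraviolet cutoff imposed in position space. The layer lies at $z=0$ and the ideal metal at $z=-a$. The layer has $N$ sites on a rectangular torus of area $\Omega$, with sides $L\in3\mathbb N$ and $L/\sqrt3$. One bond at each site is parallel to the $x_1$ axis, and $\sigma_x=\pm1$ labels the sublattices. Each charge is spread by a smooth, spherically symmetric density $\chi\ge0$ of unit integral, supported in a ball of radius $r_0<1/2$. We write $A$ for $e$ times the potential smeared with $\chi$.

In the Coulomb gauge $H=H_0+K$, where
\begin{align}
H_0&=H_{\rm ph}+\frac12\sum_{x,y}V_{xy}q_xq_y+H_m,\qquad H_m=m\sum_x\sigma_x(n_{x\uparrow}-n_{x\downarrow}),\\
K&=-\gamma\sum_b h_b,\qquad h_b=c^\dagger_{xs}\exp\Bigl(i\int_x^yA\cdot dl+i\vartheta_b\Bigr)c_{ys}.
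\end{align}
Here $q_x=n_{x\uparrow}+n_{x\downarrow}-1$, the label $b=(x,y,s)$ runs over oriented bonds and spins, and $H_{\rm ph}$ describes free photons in $z>-a$. At $e=0$ the low-energy theory is the Dirac model of Ref.~\cite{Mar}, with four species, $v_F=3\gamma/2$ and gap parameter $m$.

The kernel $V$ is the periodization of
\[
\frac{\alpha}{|x-y|}-\frac{\alpha}{\sqrt{|x-y|^2+4a^2}},
\]
with the first term replaced at $x=y$ by the self-energy of $\chi$. Put $\nabla_bf=f_x-f_y$ for $b=(x,y,s)$, and let $V_x$ be the function $y\mapsto V_{xy}$. At distance $r$ the kernel is bounded by $C(1+r)^{-1}\min(1,a^2/r^2)$, and its gradient has one more factor $(1+r)^{-1}$. Hence
\begin{equation}
\begin{gathered}
0\le V_{xy}\le C,\qquad \sum_xV_{xy}\le Ca,\qquad \sum_b|\nabla_bV_x|^2\le C,\\
\sum_xV_{xy}^2+\sum_b|\nabla_bV_x|+\sum_x|\nabla_bV_x|\le C\ln a .
\end{gathered}\label{V}
\end{equation}

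Let $Z=\Tr e^{-\beta H}/\Tr e^{-\beta H_{\rm ph}}$. Photon traces are defined with a second mirror, which is removed first. Since $H-H_{\rm ph}$ is bounded, the Dyson series converges and defines a thermal state $\la\cdot\ra$ obeying the KMS condition \cite{BR}.

The phases $\vartheta_b$ carry no flux through any hexagon and only twist the boundary conditions. A twist can be gauged onto $O(L)$ bonds, so it changes $\ln Z$ by $O(L)$ and does not affect the free energy per unit area. We choose the twist that maximizes $Z$ and define
\begin{equation}
f(a)=-\frac T\Omega\ln Z,\qquad \mathcal F(a)=\lim_{a'\to\infty}\lim_{L\to\infty}\,[f(a)-f(a')].
\end{equation}
The limit in $L$ may be taken along any convergent subsequence.

In the Feynman gauge
\begin{equation}
Z=\E\,W(A),\qquad W(A)=\Tr\,\mathrm T\exp\Bigl(-\int_0^\beta\! d\tau\,\Bigl[K(A(\tau))+H_m+i\sum_xA_0(\tau,x)q_x\Bigr]\Bigr). \label{FI}
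\end{equation}
The trace is over fermions. The average $\E$ is over independent Gaussian fields $A_0,A_1,A_2$ on the layer, each with the propagator
\begin{equation}
D(\omega,k)=e^2\int dz\,dz'\,\chi(k,z)\chi(k,z')\,\frac{e^{-\kappa|z-z'|}-e^{-\kappa(z+z'+2a)}}{2\kappa},
\end{equation}
where $\kappa=\sqrt{\omega^2+k^2}$, $\omega\in2\pi T\mathbb Z$, and $k$ runs over all momenta of the torus. In particular $V_{xy}=\Omega^{-1}\sum_kD(0,k)e^{ik(x-y)}$.

To verify (\ref{FI}), expand both sides in $\gamma$. Each term is a configuration of world lines with a conserved current $j$, weighted on the right by $e^{-(j,Dj)/2}$. For spatial momentum $p$, conservation turns $(|j_0|^2+|j_\parallel|^2)/(\omega^2+p^2)$ into $|j_0|^2/p^2$, which gives the Coulomb-gauge weight. The same argument applies with classical background fields or static external charges.

Put $s=\int\chi(k,z)e^{-\kappa z}dz$. Then $\partial_aD=e^2s^2e^{-2\kappa a}$. Since $D\ge0$ at $a=r_0$, we get $D\ge e^2s^2(e^{-2\kappa r_0}-e^{-2\kappa a})/(2\kappa)$. At $\omega=0$ the mean value property of harmonic functions gives $s=1$, and therefore $D(0,k)\le e^2(1-e^{-2|k|a})/(2|k|)$. Consequently
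\begin{gather}
0\le\partial_a\ln D(\omega,k)\le\frac{2\kappa}{e^{2\kappa(a-r_0)}-1},\qquad
\partial_a\ln D(0,k)\ge\frac{2|k|}{e^{2|k|a}-1},\label{dD}\\
C^{-1}\bigl(|k|+a^{-1}\bigr)\le\frac1{D(0,k)}\le C\bigl(|k|+a^{-1}\bigr)\qquad(|k|\le3).\label{D0}
\end{gather}

\section{Reflection coefficients}

Write $A=\sum_n\xi_ne_n$ with independent standard Gaussian variables $\xi_n$. Each $e_n$ is a product of $\cos\omega\tau$ or $\sin\omega\tau$, of $\cos kx$ or $\sin kx$, and of a temporal, longitudinal or transverse polarization vector. The $e_n$ are orthonormal for the scalar product $(u,u')_*=(u,D^{-1}u')$. Define
\begin{equation}
R_n=-\frac1Z\,\frac{d^2}{dt^2}\E\,W(A+te_n)\Big|_{t=0}=1-\la\xi_n^2\ra_W,\qquad \la X\ra_W=\frac{\E(XW)}Z. \label{R}
\end{equation}
The function $f$ is a minimum of smooth functions over a compact set of twists. It is thus locally Lipschitz, and for almost every $a$ its derivative is computed at a fixed optimal twist. Differentiating the Gaussian covariance gives the exact formula
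\begin{equation}
f'(a)=\frac T{2\Omega}\sum_n(\partial_a\ln D_n)\,R_n . \label{force}
\end{equation}
The $R_n$ are reflection coefficients that include multiple scattering from the mirror. At one loop and for point charges, the static temporal and transverse modes have $R=|r|(1-e^{-2|k|a})/(1-|r|e^{-2|k|a})$ with $r=r_{\rm TM}$ and $r=r_{\rm TE}$ respectively. They then give the zero Matsubara terms of the Lifshitz formula.

\subsection{Upper bound}

The weight $W$ is a product of two traces, one for each spin. The substitution $c_{x\downarrow}\to\sigma_xc^\dagger_{x\downarrow}$ turns the second trace into the complex conjugate of the first. Hence $W\ge0$, the functional $\la\cdot\ra_W$ is a probability average, and
\begin{equation}
R_n\le1. \label{upper}
\end{equation}
This positivity is the basis of the Kubo--Kishi bound \cite{KK}, which Miyao extended to electrons coupled to photons \cite{Miyao}.

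\subsection{Diamagnetism of the layer}\label{s:RP}

Let $Z[\vartheta]$ be the partition function with arbitrary static phases $\vartheta_b$. We show that its maximum is attained with no flux through any hexagon. This is Lieb's flux phase argument \cite{Lieb,MN}; what has to be added is the photon field.

Draw a line $x_1=\mathrm{const}$ through a column of hexagon centres, and a second line at distance $L/2$. The reflection $\theta$ in these lines exchanges the two halves of the torus and the two sublattices. The cut bonds $(l,r)$, with $l$ on the left and $r$ on the right, have no common endpoints. A gauge transformation therefore makes $e^{i\vartheta_b}=\sigma_r$ on each of them. This sign is constant along each line.

Substitute $c_x\to\sigma_xc_x^\dagger$ on the right half, for both spins. The right part of the exponent in (\ref{FI}) becomes the complex conjugate of the left part, evaluated at the reflected fields. Represent the fermions as $c_l=\Pi d_l\otimes1$ and $c_r=\Pi\otimes d_r$, where $\Pi$ is the fermion parity of the left half. A cut bond then contributes
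\[
-\gamma\bigl(d_l^\dagger e^{iA_l}\otimes d_r^\dagger e^{iA_r}+\text{h.c.}\bigr),
\]
where $A_l$ and $A_r$ are the integrals of $A$ over its two halves. Expanding in these terms gives
\begin{equation}
W(A)=\int d\mu(Y)\;w_Y(A;\vartheta_{\rm left})\,\overline{w_Y(\theta A;\theta\vartheta_{\rm right})}. \label{split}
\end{equation}
Here $Y$ lists the bonds, spins, directions and times of the crossings, and $d\mu\ge0$.

For fixed $Y$, the function $w_Y$ is a superposition of phases $e^{-i(j,A)}$, where $j$ is a world-line current in the left half. Fix one such current $\bar j$ and write $j=\bar j+\iota$. The difference $\iota$ is conserved and vanishes on the cut bonds. Since $r_0<1/2$, it stays strictly inside the left half after smearing. The Gaussian average of a pair of phases in (\ref{split}) has the form
\[
e^{-(j-\theta j',\,D(j-\theta j'))/2}=\phi(\iota)\,\phi(\iota')\,e^{(\iota,D\theta\iota')},\qquad\phi>0 .
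\]

The form $(\iota,D\theta\iota')$ is positive semidefinite. To see this, expand the smeared currents in $\omega$, $k_2$ and $\sin k_3(z+a)$, and put $P^2=\omega^2+k_2^2+k_3^2$. Measure $x_1$ from the first line. The Green function between $x_1$ and the mirror image of $x_1'$ is
\[
\frac{e^{-P(x_1+x_1')}+e^{-PL}e^{P(x_1+x_1')}}{2P(1-e^{-PL})}.
\]
The reflection reverses the component $\iota_1$. So $(\iota,D\theta\iota)$ is a positive combination of the expressions $|\hat\iota_0|^2+|\hat\iota_2|^2-|\hat\iota_1|^2$, where $\hat\iota=\int e^{\pm Px_1}\iota\,dx_1$. Conservation gives $P|\hat\iota_1|=|\omega\hat\iota_0+k_2\hat\iota_2|$, so each expression is nonnegative.

The exponential of a positive semidefinite form is a positive semidefinite kernel. The Schwarz inequality now yields
\begin{equation}
Z[\vartheta]^2\le Z[\vartheta^{\rm L}]\,Z[\vartheta^{\rm R}], \label{RP}
\end{equation}
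where $\vartheta^{\rm L}$ and $\vartheta^{\rm R}$ are obtained by reflecting the left and the right half of $\vartheta$. Neither has any flux in the two cut columns.

Among the maximizers of $Z$, take one with the largest number of flux-free columns. If some column carried flux, we could cut through it. By (\ref{RP}) both $\vartheta^{\rm L}$ and $\vartheta^{\rm R}$ would be maximizers, and one of them would have more flux-free columns. Hence this maximizer is a pure twist.

A static spatial background $te_n$ only changes the phases $\vartheta_b$. Our twist maximizes $Z$ over all such changes, so
\begin{equation}
R_n\ge0\quad\text{for all static spatial modes}. \label{dia}
\end{equation}

\section{Nonzero Matsubara terms}

Consider a spatial background $t\,u(x)\cos\omega\tau$, and expand the hopping term in the field $tu$ as $K+tK_1+t^2K_2/2+\dots$. Let $S(\omega)$ be the Fourier transform of the imaginary-time correlation function of $K_1$. The second derivative of $-\ln Z$ is
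\[
\tfrac12\beta\,[\la K_2\ra-S(\omega)]\qquad(\omega\ne0).
\]
The correlation function is nonnegative at every imaginary time, so $S(\omega)\le S(0)$. The maximum property of Section~\ref{s:RP} gives $S(0)\le\la K_2\ra$. Thus $R_n\ge0$ for these modes too, and likewise with $\sin\omega\tau$.

For a temporal mode, $R_n$ is a positive multiple of the Matsubara transform of a density--density correlation function. It is nonnegative by the spectral representation. Together with (\ref{upper}) and (\ref{dia}) this proves
\begin{equation}
0\le R_n\le1\quad\text{for every mode}. \label{01}
\end{equation}
In particular the force is never repulsive. By (\ref{dD}) and (\ref{force}), the contribution of all nonzero Matsubara frequencies to $f'$ satisfies, as $L\to\infty$,
\begin{equation}
0\le f'_{\omega\ne0}\le3T\sum_{\omega\ne0}\int\frac{d^2k}{(2\pi)^2}\,\frac{\kappa}{e^{2\kappa(a-r_0)}-1}\le Ce^{-4\pi Ta}. \label{nonzero}
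\end{equation}

\section{Zero Matsubara TE term}

Static longitudinal modes with $k\neq0$ are pure gauge and have $R_n=0$. For the transverse modes we prove
\begin{equation}
R_{\rm TE}(k)\le C|k|,\qquad a^{-3/2}\le|k|\le1. \label{TE}
\end{equation}
The mechanism is that a flux quantum through a thin film costs finite energy \cite{Pearl,Kogan}. We convert this into a lower bound on field fluctuations by a Schwarz inequality, in the spirit of Mermin's bound for the classical plasma \cite{Mermin}.

Suppose that a static field $u$ satisfies $W(A+u)=W(A)$. Put
\[
X_u=\exp\bigl[(u,A)_*-\tfrac12(u,u)_*\bigr].
\]
A shift of the Gaussian variables gives $\la X_uF(A)\ra_W=\la F(A+u)\ra_W$. For $I_u=(X_u-X_{-u})/2$ and any two such fields $u,u'$ it follows that
\begin{equation}
\la I_u\xi_n\ra_W=(u,e_n)_*,\qquad \la I_uI_{u'}\ra_W=\sinh(u,u')_* . \label{shift}
\end{equation}

We take for $u$ a vortex pair. Given $k$, choose a lattice translation $\ell$ with $|1-e^{ik\ell}|\ge1$ and $|\ell|\le C/|k|$. Place the origin at a hexagon centre, and let $\Phi(p)$ be the mean of $e^{ipx}$ over that hexagon. In the Brillouin zone $p^2\le16\pi^2/27$, so $\Phi(p)\ge1-5p^2/48>1/3$. Let $u$ be the transverse field with
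\[
\operatorname{curl}u(x)=\frac{2\pi}\Omega\sum_{p\in{\rm BZ}}\frac{1-e^{-ip\ell}}{\Phi(p)}\,e^{ipx},
\]
where a boundary momentum is shared equally among its equivalent copies. The flux of $u$ is $2\pi$ through the hexagon at $0$, $-2\pi$ through the hexagon at $\ell$, and zero through all others.

The same fluxes are produced by phases $\pm2\pi$ on the $O(|\ell|)$ bonds crossed by a shortest path between these two hexagons. The bond integrals of $u$ differ from those phases by a lattice gradient plus the bond integrals of a constant vector $w$. Multiply by the bond vectors and sum over all bonds. This operation annihilates both gradients and $u$, which shows that $|w|\le C|\ell|/\Omega$. After subtracting $w$ from $u$ we have $W(A+u)=W(A)$.

Let $u_y$ be the translate of $u$ by the lattice translation $y$, and put $M(y-y')=(u_y,u_{y'})_*$. By (\ref{D0}) the lattice Fourier transform of $M$ satisfies
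\begin{equation}
0\le\hat M(p)\le C\min(1,p^2\ell^2)\Bigl(\frac1{|p|}+\frac1{ap^2}\Bigr),\qquad
\hat M(0)\le\frac{C\ell^2}a,\qquad \hat M(k)\ge\frac1{C|k|}. \label{M}
\end{equation}
The mean of $\hat M^{3/2}$ over the Brillouin zone is therefore at most $C(1+|\ell|a^{-3/2})\le C$. The Hausdorff--Young inequality gives $\sum_y|M(y)|^3\le C$. In particular $M$ is bounded, and $\sum_y|\sinh M(y)-M(y)|\le C$.

Now put
\[
U=\sum_y\cos(ky+\phi_0)\,u_y,\qquad I=\sum_y\cos(ky+\phi_0)\,I_{u_y}.
\]
The field $U$ contains only the momenta $\pm k$. For a suitable $\phi_0$ it is a multiple of either prescribed transverse mode $e_n$ with this momentum. Moreover $(U,U)_*=N\hat M(k)/4\ge N/(C|k|)$. Equations (\ref{shift}) give
\[
\la I\xi_n\ra_W^2=(U,U)_*,\qquad \la I^2\ra_W\le(U,U)_*+CN .
\]
By the Schwarz inequality $\la\xi_n^2\ra_W\ge(1+C|k|)^{-1}$, which proves (\ref{TE}).

\section{Zero Matsubara TM term}

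Let $R_{\rm TM}(k)$ be the mean of $R_n$ over the two static temporal modes of momentum $k$. Fix $\varepsilon\in(0,1)$; in this section $C$ may depend on $\varepsilon$. We prove
\begin{equation}
R_{\rm TM}(k)\ge1-Ca^\varepsilon(\ln a)^3\bigl(|k|+a^{-1}\bigr),\qquad0<|k|\le1. \label{TM}
\end{equation}

Put $\rho_k=\sum_xe^{ikx}q_x$. By (\ref{R}), $R_{\rm TM}(k)=\beta D(0,k)(\rho_k,\rho_k)_{\rm Duh}/\Omega$, where $(\cdot,\cdot)_{\rm Duh}$ is the Duhamel two-point function. For self-adjoint $X$, the inequality $x\coth x\le1+x^2/3$ in the spectral representation gives \cite{DLS}
\[
\la X^2\ra\le(X,X)_{\rm Duh}+\frac\beta{12}\la[X,[H,X]]\ra .
\]
For the real and imaginary parts of $\rho_k$ the double commutator involves only $K$ and has norm at most $CNk^2$. Hence
\begin{equation}
R_{\rm TM}(k)\ge\frac{\beta D(0,k)}\Omega\,\la\rho_k^\dagger\rho_k\ra-C|k|. \label{Duh}
\end{equation}
We bound the charge fluctuations from below with a test operator that inserts single electrons and holes. Two estimates are needed first.

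\subsection{Fluctuations of the potential}

Let $\varphi_x=\sum_yV_{xy}q_y$. We show that for every real $\lambda$, uniformly in $a$, $L$ and $x$,
\begin{equation}
\la e^{\lambda\varphi_x}\ra\le C_\lambda . \label{moments}
\end{equation}
A static external charge $-T\lambda$ at $x$ multiplies $W$ by a phase. Since $W\ge0$, it cannot increase the partition function:
\begin{equation}
\Tr e^{-\beta H+\lambda\varphi_x}\le e^{T\lambda^2V_{xx}/2}\,\Tr e^{-\beta H}. \label{GD}
\end{equation}
Put $X=\lambda\varphi_x$ and $H_{(s)}=e^{sX}He^{-sX}$. The telescoping identity
\[
e^{-\beta H}e^X=\prod_{j=1}^ne^{X/n}e^{-\beta H_{(-j/n)}/n},
\]
H\"older's inequality for traces and the Trotter formula as $n\to\infty$ give
\[
\Tr\bigl(e^{-\beta H}e^X\bigr)\le\max_{|s|\le1}\Tr\exp\bigl(X-\beta\operatorname{Re}H_{(s)}\bigr),
\]
where $\operatorname{Re}$ denotes the self-adjoint part. This step can be performed with finitely many photon states, and the truncation removed afterwards. Finally,
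\[
\operatorname{Re}H_{(s)}-H=-\gamma\sum_b\bigl[\cosh(s\lambda\nabla_bV_x)-1\bigr]h_b
\]
has norm at most $C_\lambda$ by (\ref{V}). Together with (\ref{GD}) this proves (\ref{moments}).

\subsection{Real-time commutators}

Write $\psi_x^+=c^\dagger_{x\uparrow}$, $\psi_x^-=c_{x\uparrow}$ and $X(t)=e^{iHt}Xe^{-iHt}$. We claim that there are nonnegative numbers $\nu_{by}$ and $\delta_{xy}=\delta_{yx}$ with
\begin{equation}
\sum_b\nu_{by}\le C\ln a,\qquad\sum_{x,y}\delta_{xy}\le CN(\ln a)^2, \label{sums}
\end{equation}
such that for all signs $\eta,\eta'$ and all real $t$,
\begin{align}
\bigl\|[h_b(t),\psi_y^\eta]\bigr\|&\le\nu_{by}\,e^{C|t|},\label{c1}\\
\bigl\|\psi_x^{\eta'}(t)\psi_y^\eta+e^{i\eta\eta'V_{xy}t}\psi_y^\eta\psi_x^{\eta'}(t)\bigr\|&\le\delta_{xy}\,e^{C|t|},\label{c2}\\
\bigl\|[\varphi_x,\psi_y^\eta(t)]-\eta V_{xy}\psi_y^\eta(t)\bigr\|&\le\delta_{xy}\,e^{C|t|},\label{c3}\\
\bigl\|[\rho_k,\psi_y^\eta(t)]-\eta e^{iky}\psi_y^\eta(t)\bigr\|&\le C|k|\,e^{C|t|}\ln a.\label{c4}
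\end{align}
These are bounds of Lieb--Robinson type \cite{LR}, with the Coulomb phase kept exactly. We treat $t>0$; negative times are identical.

Let $X$ be $h_b$ or $\psi_x^{\eta'}$, and let $X^0(t)$ be its evolution under $H_0$. If the bond $b'$ shares no site with $X$, then
\[
X^0(t)\,h_{b'}=e^{i\Delta_{b'}(t)}h_{b'}\,X^0(t)
\]
with a real number $\Delta_{b'}(t)$ that changes sign when $b'$ is reversed. For $X=\psi_x^{\eta'}$ it equals $\eta't\nabla_{b'}V_x$.

For $X=h_b$ the Coulomb term and the photon commutator both contribute. Their sum is the pairing of the two smeared bond currents, and their images, through the multiplier
\[
t\,\frac{p_ip_j}{p^2}+\Bigl(\delta_{ij}-\frac{p_ip_j}{p^2}\Bigr)\frac{\sin|p|t}{|p|}
=\delta_{ij}\frac{\sin|p|t}{|p|}+p_ip_j\frac{|p|t-\sin|p|t}{|p|^3}.
\]
On real momenta this has norm at most $t$. It is entire of exponential type $t$, so by the Paley--Wiener theorem its kernel is supported within distance $t$. Thus $|\Delta_{b'}(t)|$ has a majorant, nondecreasing in $t$, whose sum over $b$ or over $b'$ is at most $C(1+t)^3$.

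Fix $t$, a number $\lambda$ with $|\lambda|=1$, and $O=\psi_y^\eta$. For $0\le s\le t$ put
\[
X_s=e^{iHs}X^0(t-s)e^{-iHs},\qquad\Theta_s=X_sO-\lambda OX_s .
\]
Let $K_X$ be the part of $K$ that shares a site with $X$, and let
\[
\Xi=-\gamma\sum_{b'}\bigl(1-e^{i\Delta_{b'}(t-s)}\bigr)h_{b'},
\]
where the sum is over the remaining bonds. Both operators are self-adjoint, and we evolve both to time $s$. Then $\dot X_s=i[K_X,X_s]+i\Xi X_s$, and so
\[
\dot\Theta_s=i(K_X+\Xi)\Theta_s-i\Theta_sK_X-iX_s[K_X,O]+i\lambda[K_X+\Xi,O]X_s .
\]
The first two terms preserve the norm. Therefore
\begin{equation}
\|\Theta_t\|\le\|\Theta_0\|+\gamma\int_0^tds\sum_{b'}\Bigl(2\cdot\mathbf 1_{b'\cap X\ne\emptyset}+|\Delta_{b'}(t-s)|\Bigr)\bigl\|[h_{b'}(s),O]\bigr\|, \label{LRineq}
\end{equation}
with $\Delta_{b'}=0$ on the bonds that meet $X$.

Take first $X=h_b$ and $\lambda=1$. Then $\|\Theta_0\|\le2\cdot\mathbf 1_{y\in b}+t|\nabla_bV_y|$. Let $\nu_b(t)=\sup_{|s|\le t,\,\eta}\|[h_b(s),\psi_y^\eta]\|$ and $\nu(t)=\sum_b\nu_b(t)$. Summing (\ref{LRineq}) over $b$ gives
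\[
\nu(t)\le C(1+t)\ln a+C\int_0^t(1+t-s)^3\nu(s)\,ds .
\]
By Gronwall's inequality $\nu(t)\le C_1e^{C_1t}\ln a$. The choice $\nu_{by}=e^{2C_1}\sum_{n\ge1}e^{-2C_1n}\nu_b(n)$ proves (\ref{c1}).

Next take $X=\psi_x^{\eta'}$ and $\lambda=-e^{i\eta\eta'V_{xy}t}$. Now $\Theta_0=0$ unless $x=y$. So (\ref{LRineq}) gives (\ref{c2}) with
\[
\delta_{xy}=C\Bigl[\mathbf 1_{x=y}+\sum_b\bigl(\mathbf 1_{x\in b}+|\nabla_bV_x|\bigr)\nu_{by}\Bigr]+(x\leftrightarrow y).
\]
The second bound in (\ref{sums}) follows from (\ref{V}).

Finally, for any function $g_x$ the time derivative of $\sum_xg_xq_x$ is $i\gamma\sum_b(\nabla_bg)h_b$. Integrating in time and using (\ref{c1}) gives (\ref{c3}) and (\ref{c4}).

\subsection{The test operator}

We filter the fermion operators in time so that their evolution in imaginary time is bounded. Filters are used for a similar purpose in the theory of quantum Gibbs samplers \cite{CKG}. Let $g_0$ be real and even, with unit integral and with a smooth Fourier transform supported in $[-1,1]$. Put
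\[
\Gamma=\varepsilon T\ln a,\qquad g(t)=\Gamma g_0(\Gamma t)e^{-t^2},\qquad\Lambda=\Gamma e^{\beta\Gamma}=\varepsilon Ta^\varepsilon\ln a .
\]
The function $g$ is entire, and for any fixed $C_1$
\[
\int|g|e^{C_1|t|}dt\le C,\qquad|g(t+i\beta)|\le C\Lambda e^{-t^2}.
\]
Also $\int|tg|\,dt\le C_0/\Gamma$ and $|\int g\,dt-1|\le C_0/\Gamma^2$, where $C_0$ depends only on $g_0$.

Set $\Gamma_0=\Gamma/(20C_0)$ and $G(\varphi)=G_0(\varphi/\Gamma_0)$. Here $G_0$ is smooth, $0\le G_0\le1$, it vanishes on $[-1,1]$, and it equals one outside $[-2,2]$. Choosing $\lambda=\pm40C_0\beta/\varepsilon$ in (\ref{moments}), we obtain
\begin{equation}
\la G(\varphi_x)^2\ra\le Ca^{-2}. \label{tail}
\end{equation}
The Fourier representation of $1-G$ gives, for bounded $X$ and real $v$,
\begin{equation}
\|G(\varphi)X-XG(\varphi+v)\|\le C\Gamma_0^{-1}\|\varphi X-X(\varphi+v)\|. \label{Lip}
\end{equation}

For $|v|\le\max V_{xy}$ define
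\begin{gather*}
B_x^\eta(v)=\int g(t)e^{i\eta vt}\psi_x^\eta(t)\,dt,\qquad
\tilde B_x^\eta(v)=\int g(t+i\beta)e^{i\eta vt}\psi_x^\eta(t)\,dt,\\
Y_x(v)=\sum_\eta B_x^\eta(v)^\dagger B_x^\eta(v)+G(\varphi_x+v).
\end{gather*}
An omitted argument means $v=0$. A shift of the contour shows that $\tilde B^\eta(v)=e^{\beta\eta v}e^{\beta H}B^\eta(v)e^{-\beta H}$.

The operator $Y_x(v)$ has a uniformly bounded inverse. Indeed, let $F=1-G(\varphi_x+v)$. By (\ref{V}) and (\ref{Lip}), $\|[H,F]\|=\|[K,F]\|\le C\Gamma_0^{-1}\ln a\le C$. The commutator $[H,\psi_x^\eta]$ equals $\eta\psi_x^\eta\varphi_x$ up to a term of norm $C$, so $\|[H,\psi_x^\eta F]\|\le2\Gamma_0+C$. For large $a$ this gives
\[
\|(e^{i\eta vt}\psi_x^\eta(t)-\psi_x^\eta)F\|\le4\Gamma_0|t|,\qquad\text{hence}\qquad\|(B_x^\eta(v)-\psi_x^\eta)F\|\le\tfrac14 .
\]
Since $\sum_\eta(\psi_x^\eta)^\dagger\psi_x^\eta=1$, every vector $\xi$ satisfies
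\[
\Bigl(\sum_\eta\|B_x^\eta(v)\xi\|^2\Bigr)^{1/2}\ge\Bigl(1-\frac{\sqrt2}4\Bigr)\|\xi\|-C\|G(\varphi_x+v)\xi\| .
\]
As $G^2\le G$, it follows that $Y_x(v)\ge1/C$.

We can now define the test operator:
\begin{equation}
J_x(v)=\sum_\eta\eta\bigl[\tilde B_x^\eta(v)Q_x^\eta(v)-Q_x^\eta(v)B_x^\eta(v)\bigr],\qquad Q_x^\eta(v)=Y_x(v)^{-1}B_x^\eta(v)^\dagger .
\end{equation}
It and its first two derivatives in $v$ have norm at most $C\Lambda$. The purpose of the factor $Y_x^{-1}$ is the identity
\begin{equation}
\sum_\eta Q_x^\eta B_x^\eta=1-w_x,\qquad w_x=Y_x^{-1}G(\varphi_x), \label{norm}
\end{equation}
in which $|\la w_x\ra|\le C/a$ by (\ref{tail}). The KMS condition gives, for any bounded $X$,
\[
\la J_x(v)X\ra=\sum_\eta\eta\bigl[e^{\beta\eta v}\la Q_x^\eta(v)XB_x^\eta(v)\ra-\la Q_x^\eta(v)B_x^\eta(v)X\ra\bigr].
\]
Set $v=0$, or else set $X=1$ and differentiate at $v=0$. With $J'_x=\partial_vJ_x|_{v=0}$ this yields
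\begin{equation}
\la J_xX\ra=\sum_\eta\eta\la Q_x^\eta[X,B_x^\eta]\ra,\qquad\la J_x'\ra=\beta\bigl(1-\la w_x\ra\bigr). \label{KMS}
\end{equation}
Taking $X=\rho_k$ and using (\ref{c4}) and (\ref{norm}), we find
\begin{equation}
\la J_x\rho_k\ra=e^{ikx}+O\bigl(a^{-1}+|k|\ln a\bigr). \label{num}
\end{equation}

It remains to compute $\la J_xJ_y^\dagger\ra$. Inserting a charge $\eta'$ at $x$ shifts the potential at $y$ by $v=\eta'V_{xy}$. Precisely, for $\Psi=\psi_x^{\eta'}(t)$ the bounds (\ref{c2}) and (\ref{c3}) give
\begin{gather*}
B_y^\eta\Psi\simeq-e^{-i\eta vt}\Psi B_y^\eta(v),\qquad(B_y^\eta)^\dagger\Psi\simeq-e^{i\eta vt}\Psi B_y^\eta(v)^\dagger,\\
\varphi_y\Psi\simeq\Psi(\varphi_y+v),
\end{gather*}
with errors of norm $C\delta_{xy}e^{C|t|}$. The same relations hold for $\tilde B$ with an extra factor $\Lambda$ in the error.

The prefactors cancel in a product of one such operator with one adjoint of the same $\eta$. Using also (\ref{Lip}), we get $Y_y\Psi\simeq\Psi Y_y(v)$. The same relation holds for the inverses, because
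\[
Y_y^{-1}\Psi-\Psi Y_y(v)^{-1}=Y_y^{-1}\bigl[\Psi Y_y(v)-Y_y\Psi\bigr]Y_y(v)^{-1}.
\]
Combining these relations and integrating against $g(t)$ gives, in norm,
\[
J_y^\dagger B_x^{\eta'}=B_x^{\eta'}J_y(\eta'V_{xy})^\dagger+O(\Lambda\delta_{xy}).
\]
Insert this in (\ref{KMS}) with $X=J_y^\dagger$, expand to first order in $V_{xy}$, and use (\ref{norm}):
\[
\la J_xJ_y^\dagger\ra=V_{xy}\la(1-w_x)J_y'^\dagger\ra+O\bigl(\Lambda(\delta_{xy}+V_{xy}^2)\bigr).
\]

The operator $J_y'$ is built from $\varphi_y$ and the $\psi_y^\eta(t)$ by the operations just used. Hence (\ref{c3}) and (\ref{Lip}) give $\|[G(\varphi_x),J_y'^\dagger]\|\le C\Lambda(V_{xy}+\delta_{xy})$. Move $G(\varphi_x)$ to the right in $\la w_xJ_y'^\dagger\ra$ and apply the Schwarz inequality with (\ref{tail}). This bounds that term by $C\Lambda(a^{-1}+V_{xy}+\delta_{xy})$. The remaining term is given by (\ref{KMS}), and we arrive at
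\begin{equation}
\la J_xJ_y^\dagger\ra=\beta V_{xy}+O\bigl(\Lambda(\delta_{xy}+V_{xy}^2+V_{xy}/a)\bigr). \label{JJ}
\end{equation}
By (\ref{V}) and (\ref{sums}), the errors sum over $x$ and $y$ to at most $CN\Lambda(\ln a)^2$.

Put $J=\sum_xe^{-ikx}J_x$. Since $D(0,\cdot)$ decays rapidly, its values at $k$ plus a nonzero reciprocal vector sum to at most $C$. Therefore
\[
\sum_{x,y}V_{xy}e^{-ik(x-y)}\le\frac{N^2}\Omega\bigl(D(0,k)+C\bigr).
\]
The inequality $|\la J\rho_k\ra|^2\le\la JJ^\dagger\ra\la\rho_k^\dagger\rho_k\ra$, with (\ref{num}) and (\ref{JJ}), gives
\[
\frac{\beta D(0,k)}\Omega\la\rho_k^\dagger\rho_k\ra\ge\frac{1-C(a^{-1}+|k|\ln a)}{1+C\Lambda(\ln a)^2/D(0,k)} .
\]
With (\ref{D0}) and (\ref{Duh}) this proves (\ref{TM}).

\section{High-temperature asymptotics}

We insert the bounds in (\ref{force}) and let $L\to\infty$. By (\ref{dD}) and (\ref{01}) the sums are dominated by convergent Riemann sums, and the modes with $k=0$ drop out. The basic integral is
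\[
T\int\frac{d^2k}{(2\pi)^2}\,\frac{|k|}{e^{2|k|a}-1}=\frac{T\zeta(3)}{8\pi a^3}.
\]

For the upper bound on $f'$, use $R_{\rm TM}\le1$. The static TM term is then at most $T\zeta(3)/(8\pi(a-r_0)^3)$. In the static TE term use (\ref{TE}) where it applies and $R_{\rm TE}\le1$ elsewhere. The ranges $|k|<a^{-3/2}$ and $a^{-3/2}\le|k|\le1$ each contribute $O(a^{-4})$, and the range $|k|>1$ is exponentially small. The nonzero frequencies are bounded by (\ref{nonzero}).

For the lower bound, discard all modes except the static TM modes with $|k|\le1$, which is allowed by (\ref{01}). Then use (\ref{TM}) and the second inequality in (\ref{dD}). Altogether, for every limit point as $L\to\infty$,
\begin{equation}
-C_\varepsilon\frac{(\ln a)^3}{a^{4-\varepsilon}}\le f'(a)-\frac{T\zeta(3)}{8\pi a^3}\le\frac C{a^4}. \label{pressure}
\end{equation}
Integrate from $a$ to $a'$, let $a'\to\infty$, and absorb the logarithm by renaming $\varepsilon$. This gives (\ref{main}) and completes the proof of the theorem.

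\section{Conclusions}

The Drude asymptotics of the graphene--metal free energy holds in lattice quantum electrodynamics at every coupling and every positive temperature. It does not depend on whether the interaction preserves the Dirac cones or opens a gap. The static TM mode is perfectly reflected at long wavelengths and supplies the whole leading term. The static TE mode is attractive but contributes only $O(a^{-3})$, as it does at one loop.

The proof requires zero chemical potential, both for the positivity of $W$ and for reflection positivity, and it treats the metal as ideal. Its constants depend on the temperature and the cutoff and have not been estimated. It therefore fixes the asymptotic law but does not establish the one-loop estimate of Ref.~\cite{Mar} that this law sets in near $100$~nm at room temperature.

\end{document}
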